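\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{The Tur\'an problem for expansions:\\ Intersecting cliques and edge blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expansion $F^{(r)}$ of a graph $F$ is the $r$-uniform hypergraph obtained by
adding $r-2$ new vertices to every edge. Its Tur\'an problem is non-degenerate when
$\chi(F)>r$. Cheng, Gerbner, Karim, and Zhou raised this problem for the graph
$F_{t,k+1}$ formed by $t$ copies of $K_{k+1}$ through a common vertex. In the
non-degenerate range, the exact answer was known only for $t\le 2$.

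In this paper, we determine the Tur\'an number of $F_{t,k+1}^{(r)}$ for all $t\geq1$,
all $k\ge r\ge3$, and all sufficiently large $n$. This is a hypergraph version of
the Chen--Gould--Pfender--Wei theorem. We first show that if $\chi(F)=k+1>r$ and the
decomposition family of $F$ contains a matching, then every extremal hypergraph
becomes $k$-partite after boundedly many vertices are deleted. A sampling argument
then identifies these vertices. In this way we also obtain the second-order term,
with an explicit coefficient, for the expanded edge blow-up of every graph $G$ with
$\chi(G)<k$, exact values when $G$ is a star forest or a path, and an extension of
Simonovits' generalized color-critical theorem to expansions.
\end{abstract}

\begin{flushleft}
\textbf{Keywords:} Tur\'an number; expansion; decomposition family; intersecting
cliques; edge blow-up\\
\textbf{AMS Classification:} 05C35; 05C65
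\end{flushleft}

\section{Introduction}

For an $r$-uniform hypergraph (an \emph{$r$-graph}) $\mathcal F$, let
$\ex_r(n,\mathcal F)$ be the largest number of edges in an $n$-vertex $r$-graph with
no copy of $\mathcal F$. An $\mathcal F$-free $r$-graph attaining this number is
\emph{extremal}. The \emph{expansion} $F^{(r)}$ of a graph $F$ is obtained by
enlarging each edge with $r-2$ new vertices, different edges receiving disjoint
sets. We write $T_r(n,k)$ for the balanced complete $k$-partite $r$-graph on $n$
vertices and $t_r(n,k)$ for its size.

The Tur\'an number of $F^{(r)}$ has order $n^r$ precisely when $\chi(F)>r$, and this
is called the \emph{non-degenerate} case. For $k\ge r\ge 3$, Mubayi \cite{Mubayi}
found the asymptotic value of $\ex_r(n,K_{k+1}^{(r)})$, and Pikhurko \cite{Pikhurko}
proved that it equals $t_r(n,k)$ for large $n$. Alon and Pikhurko observed that the
same holds for every $(k+1)$-chromatic graph with a color-critical edge (see
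\cite{MV}).

For graphs, exact results go well beyond the color-critical case. Let $F_{t,s}$
consist of $t$ copies of $K_s$ sharing exactly one vertex. Erd\H{o}s, F\"uredi,
Gould, and Gunderson \cite{EFGG} for $k=2$, and Chen, Gould, Pfender, and Wei
\cite{CGPW} in general, showed that for large $n$,
$$\ex_2(n,F_{t,k+1})=t_2(n,k)+
\begin{cases}t^2-t&\text{if $t$ is odd,}\\ t^2-\frac32t&\text{if $t$ is even.}\end{cases}$$
Yuan \cite{Yuan} treated general edge blow-ups, and Simonovits \cite{Sim} treated
generalized color-critical graphs.

Much less is known for expansions. The order of magnitude of
$\ex_r(n,F^{(r)})-t_r(n,k)$ was studied by Tang, Xu, and Yan \cite{TXY} and by
Gerbner \cite{Gerbner}. Gerbner also found the exact value in two cases: for
$F=F_{2,k+1}$, and for graphs in which every $(k+1)$-chromatic component has a
color-critical edge. Ni, Cheng, Wang, and Kang \cite{NCWK} proved a spectral
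version for disjoint cliques. Recently, Zhang, Liu, Tang, and Hong \cite{ZLTH}
obtained exact results for a family of connected graphs with $\chi(F)=r+1$.

Cheng, Gerbner, Karim, and Zhou \cite{CGKZ} studied the $3$-uniform expansion of
$F_{t,3}$. They raised the general problem below, for which they determined the
order of magnitude.

\begin{prob}[\cite{CGKZ}]\label{prob1}
Determine $\ex_r(n,F_{t,s}^{(r)})$.
\end{prob}

We solve Problem \ref{prob1} for large $n$ in the whole non-degenerate range $s>r$
(Corollary \ref{cor-fan}).

\subsection{Definitions and notations}

Throughout, $k\ge r\ge3$ are fixed integers and $[k]=\{1,\dots,k\}$. The
\emph{link} of a vertex $w$ is the family of $(r-1)$-sets that form an edge with
$w$, and its size is the degree $d(w)$. A set is \emph{transversal} with respect to
disjoint sets $V_1,\dots,V_k$ if it lies in their union and meets each of them at
most once. An $r$-graph is \emph{$k$-partite} if all its edges are transversal for
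some such sets. For a set $I$ of vertices of a graph $G$, let
$d_G(I)=\sum_{v\in I}d_G(v)$.

\begin{definition}
Let $\chi(F)=k+1$. A \textbf{matching partition of size $q$} is a partition
$V(F)=U_1\cup\dots\cup U_k$ in which $U_2,\dots,U_k$ are independent and $F[U_1]$
consists of $q$ disjoint edges and isolated vertices.
\end{definition}

Such a partition exists exactly when the decomposition family of $F$, in the sense
of Simonovits \cite{Sim}, contains a matching. Set $N=\binom n{r-1}$ and
$$\tau=\frac{(k-1)(k-2)\cdots(k-r+1)}{k^{r-1}},\qquad \alpha=1-\tau,\qquad
\beta=\Big(1-\frac1k\Big)^{r-1}-\tau .$$
Every degree in $T_r(n,k)$ is $\tau N+O(n^{r-2})$. A vertex gains about $\alpha N$
edges if its link is enlarged to all $(r-1)$-sets, and about $\beta N$ edges if it
is enlarged to all $(r-1)$-sets outside its own part. Since
$\beta/\alpha\le(1-1/k)^{r-1}$, we have
\begin{equation}\label{eq-ab}
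0<\beta<\frac{k}{k-1}\,\beta<\alpha .
\end{equation}
Finally, for integers $a,b\ge0$ and $n'=n-a-b$, define
\begin{align*}
\psi(n;a,b)={}&\binom nr-\binom{n'}r-b\binom{n'-1}{r-1}\\
&+\max_{1\le m\le n'}\Big\{m\,t_{r-1}(n'-m,k-1)+t_r(n'-m,k-1)+b\binom{n'-m}{r-1}\Big\},
\end{align*}
where $t_r(\cdot,k-1)=0$ if $k=r$.

\subsection{Main results}

We begin with a structure theorem on which all the other results rest.

\begin{thm}\label{thm-str}
Let $F$ be a graph with $\chi(F)=k+1$ whose decomposition family contains a
matching. There is a constant $C=C(F,r)$ such that, for sufficiently large $n$,
every extremal $r$-graph for $F^{(r)}$ can be made $k$-partite by deleting at most
$C$ vertices.
\end{thm}

\subsubsection{Edge blow-ups}

The \emph{edge blow-up} $G^{k+1}$ of a graph $G$ is obtained by extending each edge
to a copy of $K_{k+1}$ with $k-1$ new vertices, different edges receiving disjoint
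sets. Thus $F_{t,k+1}$ is the edge blow-up of the star $K_{1,t}$. For $a\ge0$, let
$$\kappa_a(G)=\max\{d_G(I)+a-|I| : I\text{ is independent in }G,\ |I|\le a\}.$$
Call a pair $(a,b)$ of nonnegative integers \emph{admissible} if
$\kappa_a(G)+b\le e(G)-1$, and put
$$\mu(G)=\max\{a\alpha+b\beta:(a,b)\text{ is admissible}\}.$$

\begin{thm}\label{thm-blow}
Let $G$ be a graph without isolated vertices such that $2\le\chi(G)\le k-1$, and
let $F=G^{k+1}$. Then
$$\ex_r(n,F^{(r)})=t_r(n,k)+\mu(G)\binom n{r-1}+O(n^{r-2}).$$
\end{thm}

The condition $\chi(G)\le k-1$ is the one assumed in Yuan's theorem \cite{Yuan}.

\subsubsection{Intersecting cliques and edge blow-ups of forests}

The next theorem gives the exact value for a class of forests that includes all
star forests and all paths.

\begin{thm}\label{thm-forest}
Let $G$ be a forest without isolated vertices. Suppose that $\{v_1,\dots,v_\ell\}$
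is an independent set meeting every edge, with degrees $d_1\ge\dots\ge d_\ell$, and
that, if $\ell\ge2$, every other vertex has degree at most $d_{\ell-1}$. Then, for
$F=G^{k+1}$ and sufficiently large $n$,
$$\ex_r(n,F^{(r)})=\max_{0\le a\le \ell-1}\psi\big(n;a,\,d_{a+1}+\dots+d_\ell-1\big).$$
\end{thm}

Taking $G=K_{1,t}$ and $\ell=1$ answers Problem \ref{prob1} for $s>r$.

\begin{cor}\label{cor-fan}
For all $t\ge1$, $k\ge r\ge3$, and sufficiently large $n$,
$$\ex_r(n,F_{t,k+1}^{(r)})=\psi(n;0,t-1).$$
\end{cor}

The cases $t=1$ and $t=2$ are due to Pikhurko \cite{Pikhurko} and Gerbner
\cite{Gerbner}, respectively.

\begin{remark}
Let $F$ be the union of $\ell\ge2$ disjoint copies of $F_{t,k+1}$. The extremal
graph construction for $F$ has $\ell-1$ dominating vertices, whatever $t$ is
\cite{CLL}. Expansions behave differently. For $r=3$ we have
$\alpha/\beta=3+\frac1{k-1}$, so the maximum in Theorem \ref{thm-forest} is
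attained at $a=\ell-1$ when $t\le3$, but at $a=0$ when $t\ge4$. Here $a$ counts the
vertices of full degree in our construction.
\end{remark}

\subsubsection{Generalized color-critical graphs}

A graph $F$ with $\chi(F)=k+1$ is \emph{$q$-color-critical} if it has a matching
partition of size $q$ and deleting at most $q-1$ vertices never lowers its
chromatic number. This notion goes back to Simonovits \cite{Sim}, and we use the
formulation in \cite{FGKLZ}. Let $J_r(n,k,q)$ be obtained from $T_r(n-q+1,k)$ by
adding $q-1$ vertices and all $r$-sets containing at least one of them.

\begin{thm}\label{thm-crit}
If $F$ is $q$-color-critical with $\chi(F)=k+1$, then for sufficiently large $n$,
the unique extremal $r$-graph for $F^{(r)}$ is $J_r(n,k,q)$.
\end{thm}

For $k=r$ and $q\ge2$, this follows from the exact theorem in \cite{ZLTH}. For
$k>r$, the extremal number was known for disjoint unions of graphs with a
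color-critical edge \cite{Gerbner}.

Section \ref{sec2} contains the known tools that we need. Section \ref{sec3} proves
Theorem \ref{thm-str} and develops the sampling argument. Theorem \ref{thm-blow} is
proved in Section \ref{sec4}, and Theorems \ref{thm-forest} and \ref{thm-crit} in
Section \ref{sec5}. We close with an open problem.

\section{Preliminaries}\label{sec2}

Let $\chi(F)=k+1$ and $f=|V(F^{(r)})|$. As in \cite{Gerbner}, a pair $uv$ is
\emph{fat} in an $r$-graph $H$ if there are $f$ edges, any two of which intersect
exactly in $\{u,v\}$. We then say that $u$ is \emph{fat to} $v$. The following lemma
is standard.

\begin{lem}\label{lem-fat}
Let $H$ be an $r$-graph on $n$ vertices.

{\rm (i)} A non-fat pair lies in $O(n^{r-3})$ edges.

{\rm (ii)} Place the vertices of $F$ injectively in $V(H)$. Suppose that each edge
of $F$ either is a fat pair or is \emph{assigned} an edge of $H$ containing it.
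Suppose also that the remaining $(r-2)$-sets of the assigned edges are disjoint from
one another and from $V(F)$. Then $H$ contains $F^{(r)}$.
\end{lem}

\begin{proof}
For (i), take a maximal family of edges through $uv$ that are disjoint outside
$\{u,v\}$. It has fewer than $f$ members, and every edge through $uv$ meets one of
them outside $\{u,v\}$. For (ii), extend the fat pairs greedily. At each step fewer
than $f$ vertices have to be avoided.
\end{proof}

The next lemma is also known (see \cite{TXY}, and \cite{NCWK} for a similar
deduction).

\begin{lem}\label{lem-stab}
An $F^{(r)}$-free $r$-graph on $n$ vertices with at least $t_r(n,k)$ edges differs
from a copy of $T_r(n,k)$ in $o(n^r)$ edges.
\end{lem}

\begin{proof}
The graph of fat pairs is $F$-free. By a theorem of Erd\H{o}s, Frankl, and R\"odl
\cite{EFR}, it becomes $K_{k+1}$-free after $o(n^2)$ pairs are removed. Delete the
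$o(n^r)$ edges that contain a removed pair or a non-fat pair. In what remains, no
$k+1$ vertices are pairwise covered by edges. Mubayi's stability theorem
\cite{Mubayi} says that an $r$-graph with this property and $t_r(n,k)-o(n^r)$ edges
differs from $T_r(n,k)$ in $o(n^r)$ edges.
\end{proof}

\begin{lem}[\cite{Erdos}]\label{lem-box}
For fixed $D$ and $f$, a subset of $[n]^D$ that contains no product
$X_1\times\dots\times X_D$ with $|X_1|=\dots=|X_D|=f$ has $o(n^D)$ elements.
\end{lem}

\begin{lem}[\cite{EKR}]\label{lem-ekr}
For $n\ge2(r-1)$, an intersecting family of $(r-1)$-subsets of an $n$-set has at
most $\binom{n-1}{r-2}$ members.
\end{lem}

Let $\sigma_r(n_1,\dots,n_k)$ denote the size of the complete $k$-partite $r$-graph
with parts of orders $n_1,\dots,n_k$. For a fixed sum $n\ge k$, it is maximized
only by the balanced partition. We will also use that, for bounded $j$,
\begin{equation}\label{eq-t}
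t_r(n,k)=\binom kr\Big(\frac nk\Big)^r+O(n^{r-2}),\qquad
t_r(n,k)-t_r(n-j,k)=j\tau N+O(n^{r-2}).
\end{equation}

\section{Proof of Theorem \ref{thm-str}}\label{sec3}

Let $F$ have a matching partition $U_1,\dots,U_k$ of size $q$. Let $H=H_n$ be
extremal for $F^{(r)}$, where $n$ runs through an infinite set of integers. If one
of our theorems failed, it would fail along such a sequence and along all of its
subsequences. We may therefore pass to subsequences freely. An event holds
\emph{whp} if its probability tends to $1$.

Since $T_r(n,k)$ is $F^{(r)}$-free, Lemma \ref{lem-stab} gives a balanced partition
$V(H)=P_1\cup\dots\cup P_k$ such that only $o(n^r)$ transversal $r$-sets are missing
from $H$. A non-fat pair joining two parts lies in $\Omega(n^{r-2})$ missing sets.
Hence
\begin{equation}\label{eq-cross}
\text{only $o(n^2)$ pairs joining two different parts $P_i,P_j$ are non-fat.}
\end{equation}

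\begin{claim}\label{cl-deg}
Every vertex of $H$ has degree at least $(\tau-o(1))N$.
\end{claim}

\begin{proof}
Choose $f+1$ vertices of $P_1$, each lying in $o(N)$ missing transversal sets. The
intersection $L$ of their links has size at least $(\tau-o(1))N$. Given a vertex
$z$, replace its link by $\{S\in L:z\notin S\}$. A copy of $F^{(r)}$ in the new
$r$-graph would use $z$ and miss one of the chosen vertices. Substituting that
vertex for $z$ would give a copy in $H$. So the new $r$-graph is $F^{(r)}$-free, and
extremality gives $d(z)\ge|L|-O(n^{r-2})$.
\end{proof}

We now examine links on a bounded random set of vertices. For graphs, a related
averaging over neighborhood types appears in \cite{ZLTH}.

A \emph{shape} is a vector $s=(s_1,\dots,s_k)$ of nonnegative integers with sum
$r-1$. It \emph{avoids} $i$ if $s_i=0$, it \emph{repeats} $i$ if $s_i\ge2$, and it
is \emph{transversal} if it repeats no index. Its \emph{weight} is
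$$\pi(s)=\frac{(r-1)!}{s_1!\cdots s_k!}\,k^{-(r-1)}.$$
The weights sum to $1$. The shapes avoiding a given index have total weight
$\tau+\beta$, and the transversal ones among them have total weight $\tau$.

A \emph{sample} consists of independent, uniformly random vertices $x_{i,j}\in P_i$
for $i\in[k]$ and $j\in[r-1]$. Put $x(s)=\{x_{i,j}:j\le s_i\}$. For a vertex $w$,
define
$$I_w=\{i: w\text{ is fat to }x_{i,1}\},\qquad
\Sigma_w=\{s:\{w\}\cup x(s)\in E(H)\},\qquad
g_w=\sum_{s\in\Sigma_w}\pi(s)-\tau .$$
An $(r-1)$-set with $s_i$ vertices in each $P_i$ equals $x(s)$ with probability
$(1+o(1))/(\pi(s)N)$. Therefore
\begin{equation}\label{eq-mean}
\mathbb E\,g_w=\frac{d(w)}N-\tau+o(1).
\end{equation}
For a given sample, $w$ is an \emph{apex} if $I_w=[k]$. A vertex $w$ that is not an
apex \emph{supplies} $i$ if some shape in $\Sigma_w$ repeats $i$, and it is a
\emph{supplier} if it supplies at least one index.

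Let $R$ be a set of $O(1)$ vertices. We call the sample \emph{good for $R$} if it
has the following two properties:
\begin{enumerate}
\item[(G1)] For all $w\in R$ and $s\in\Sigma_w$, the vertex $w$ is fat to every
vertex of $x(s)$.
\item[(G2)] There are disjoint $f$-sets $X_{i,j}\subseteq P_i\setminus R$ such that
all pairs between $X_{i,j}$ and $X_{i',j'}$ with $i\ne i'$ are fat, and every choice
of one vertex from each $X_{i,j}$ produces the same family
$(I_w,\Sigma_w)_{w\in R}$ as the sample.
\end{enumerate}

\begin{claim}\label{cl-good}
The sample is good for $R$ whp.
\end{claim}

\begin{proof}
By Lemma \ref{lem-fat}(i), only $O(n^{r-2})$ edges contain $w$ together with a
vertex that is not fat to $w$. This gives (G1) whp. Call a sample \emph{clean} if
its vertices are distinct, lie outside $R$, and form fat pairs across different
parts. By \eqref{eq-cross}, the sample is clean whp. The family
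$(I_w,\Sigma_w)_{w\in R}$ takes $O(1)$ values. If the clean samples with a given
value contain no product of $f$-sets, then they have probability $o(1)$ by Lemma
\ref{lem-box}. Such a product provides the sets in (G2).
\end{proof}

Consider a good sample and a vertex $w\in R$ that is not an apex, say
$h\notin I_w$. By (G1), every shape in $\Sigma_w$ avoids $h$. Divide the weight of
each non-transversal shape avoiding $h$ equally among the indices that it repeats.
By symmetry, each index other than $h$ receives $\beta/(k-1)$. Hence, for $w\in R$,
\begin{equation}\label{eq-gain}
g_w\le\alpha\ \text{ if $w$ is an apex},\qquad
g_w\le\frac{j\beta}{k-1}\le\beta\ \text{ if $w$ is not an apex and supplies $j$ indices}.
\end{equation}

\begin{claim}\label{cl-count}
For a good sample, let $R$ contain $a$ apexes and $b_i$ vertices supplying $i$. Then
$a+b_i\le q-1$ for every $i\in[k]$.
\end{claim}

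\begin{proof}
Suppose that, say, $a+b_1\ge q$. Allot $q$ of these vertices to the $q$ edges of
$F[U_1]$. If an edge receives an apex, place one end on the apex and the other in
$X_{1,1}$. If it receives a supplier $w$, place its ends in $X_{1,1}$ and $X_{1,2}$.
Since some $s\in\Sigma_w$ repeats $1$, this pair extends, by (G2), to an edge of $H$
consisting of $w$ and otherwise unused vertices of the sets $X_{i,j}$. Assign this
edge to the pair. Place all other vertices of each $U_i$ on unused vertices of
$X_{i,1}$. Every unassigned edge of $F$ is now fat, so $F^{(r)}\subseteq H$ by Lemma
\ref{lem-fat}(ii), a contradiction.
\end{proof}

Set $\varepsilon=1/(2k\,e(F))$.

\begin{claim}\label{cl-part}
There is a partition $V(H)=R\cup V_1\cup\dots\cup V_k$ with $|R|=O(1)$ such that,
for every $i\in[k]$,
\begin{enumerate}
\item[{\rm (P)}] $|V_i|=n/k+o(n)$, and each vertex of $V_i$ is fat to all but at
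most $\varepsilon n$ vertices outside $P_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a small constant $0<\eta<1/(2k)$. In this proof, transversality refers to
$P_1,\dots,P_k$. Call a vertex \emph{rich} if it is fat to at least $\eta n$
vertices of every $P_i$, or if its link contains at least $\eta N$ non-transversal
sets. In the first case it is an apex with probability at least $\eta^k$. In the
second case the expected weight of the non-transversal shapes in $\Sigma_w$ is at
least $\eta-o(1)$, so it is an apex or a supplier with probability at least
$\eta-o(1)\ge\eta^k$.

If there were a set of $\lceil kq\eta^{-k}\rceil$ rich vertices, then the expected
number of apexes and suppliers in it would be at least $kq$. By Claims
\ref{cl-good} and \ref{cl-count}, this expectation is at most $k(q-1)+o(1)$. So the
set $R$ of rich vertices is bounded.

For $z\notin R$, choose $h$ such that $z$ is fat to fewer than $\eta n$ vertices of
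$P_h$, and put $z$ in $V_h$. By Lemma \ref{lem-fat}(i), at most
$((r-1)\eta+o(1))N$ sets in the link of $z$ meet $P_h$. Fewer than $\eta N$ are
non-transversal. By Claim \ref{cl-deg}, the link therefore misses at most
$(r\eta+o(1))N$ of the $(\tau+o(1))N$ transversal $(r-1)$-sets that avoid $P_h$.
Each vertex outside $P_h$ that is not fat to $z$ lies in $\Omega(n^{r-2})$ of the
missed sets. Thus there are at most $K\eta n$ such vertices, where $K=K(k,r)$. We
choose $\eta$ so that $K\eta\le\varepsilon$.

Finally, by \eqref{eq-cross}, all but $o(n)$ vertices of $P_i$ are fat to at least
$\eta n$ vertices of each other part. Apart from the rich ones, these vertices are
put in $V_i$.
\end{proof}

We will repeatedly embed $F$ by prescribing some vertices and choosing the others
independently and uniformly from specified parts $P_j$. The random vertices are whp
distinct and avoid any given $O(1)$ vertices. Call a pair \emph{routine} if one end
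is a random vertex of $P_j$ and the other is either a random vertex of $P_i$ or a
prescribed vertex of $V_i$, where $i\ne j$. By \eqref{eq-cross} and (P), a routine
pair is non-fat with probability at most $k\varepsilon+o(1)$. Consequently,
\begin{equation}\label{eq-routine}
\text{with probability at least $\tfrac12-o(1)$, all routine edges of $F$ are fat.}
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-str}}]
Suppose that $H-R$ has $q$ disjoint edges, each with two vertices in the same set
$V_i$, say $V_1$. Place the edges of $F[U_1]$ on these $q$ pairs, and assign the $q$
edges of $H$ to them. Place all other vertices of each $U_j$ at random in $P_j$.
Every unassigned edge of $F$ is routine, so \eqref{eq-routine} and Lemma
\ref{lem-fat}(ii) give a copy of $F^{(r)}$, a contradiction.

Hence, for each $i$, at most $r(q-1)$ vertices meet all edges of $H-R$ that have two
vertices in $V_i$. Move these vertices to $R$. Then $R$ is still bounded, (P) still
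holds, and $H-R$ is $k$-partite.
\end{proof}

From now on, $R$ is this enlarged set and ``good'' means good for $R$. Let
$g=\sum_{w\in R}g_w$. By \eqref{eq-t} and \eqref{eq-mean},
\begin{equation}\label{eq-upper}
e(H)\le t_r(n-|R|,k)+\sum_{w\in R}d(w)=t_r(n,k)+(\mathbb E\,g+o(1))N.
\end{equation}
The next lemma describes $H$ when this bound is tight. For a given sample, we say
that $w$ is \emph{saturated} if it has one of the following types:
\begin{itemize}
\item type $\mathsf U$: $I_w=[k]$, and $\Sigma_w$ consists of all shapes;
\item type $\mathsf S_h$: $I_w=[k]\setminus\{h\}$, and $\Sigma_w$ consists of all
shapes avoiding $h$;
\item type $\mathsf T_h$: $I_w=[k]\setminus\{h\}$, and $\Sigma_w$ consists of all
transversal shapes avoiding $h$.
\end{itemize}
By (G1), in a good sample $w\in R$ is saturated whenever it is an apex with
$g_w=\alpha$, a supplier with $g_w=\beta$, or neither of these with $g_w=0$.

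\begin{lem}\label{lem-sat}
Let $\mu$ be a constant with $e(H)\ge t_r(n,k)+(\mu-o(1))N$. Suppose that every good
sample satisfies $g\le\mu$, and that all vertices of $R$ are saturated when $g=\mu$.
Then, along a subsequence, there are a partition
$V(H)=A\cup B\cup V_1\cup\dots\cup V_k$ satisfying {\rm (P)} and a map $h:B\to[k]$
with the following properties:

{\rm (i)} For some good sample with $g=\mu$, the apexes in $R$ form $A$ and the
suppliers in $R$ form $B$. Moreover, $|A|\alpha+|B|\beta=\mu$.

{\rm (ii)} Let $u\in A$ and $j\in[k]$, or let $u\in B$ and $j\ne h(u)$. Then whp $u$
is fat to a random vertex of $P_j$, and whp $u$ forms an edge with $r-1$ random
vertices of $P_j$.
\end{lem}

\begin{proof}
We may assume that $|R|$ is constant and label its vertices. The variable $g$ takes
values in a finite set independent of $n$. It is at most $\mu$ whp, and
$\mathbb E\,g\ge\mu-o(1)$ by \eqref{eq-upper}. Hence whp $g=\mu$ and every vertex of
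$R$ is saturated.

We show that each $w\in R$ has one fixed type whp. We may assume that the proportion
of $P_i$ that is fat to $w$ tends to a limit $p_i$. The events $i\in I_w$ are
independent and $|I_w|\ge k-1$ whp, so at most one $p_i$ is less than $1$. If all of
them equal $1$, then $w$ has type $\mathsf U$ whp.

Suppose that $0<p_h<1$. With probability bounded away from $0$, we have $I_w=[k]$
while $w$ is not fat to $x_{h,2}$. In a good sample of this kind, (G1) excludes from
$\Sigma_w$ the shape with $s_h=r-1$. Then $w$ is not saturated, a contradiction.

The remaining case is $p_h=0$, in which $w$ has type $\mathsf S_h$ or $\mathsf T_h$
whp. For $i\ne h$, let $E_i$ be the event that $\Sigma_w$ contains the shape with
$s_i=r-1$. Up to probability $o(1)$, each $E_i$ coincides with the event that $w$
has type $\mathsf S_h$. Since $k\ge3$, there are two such events, and they are
independent. Thus the probability $p$ of type $\mathsf S_h$ satisfies $p=p^2+o(1)$,
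and it tends to $0$ or $1$ along a subsequence.

Put the vertices of type $\mathsf U$ in $A$. Put those of type $\mathsf S_h$ in $B$,
with $h(w)=h$. Put those of type $\mathsf T_h$ in $V_h$; they are fat to all but
$o(n)$ vertices outside $P_h$, so (P) is preserved. Properties (i) and (ii) follow
from the definitions of the types.
\end{proof}

\section{Proof of Theorem \ref{thm-blow}}\label{sec4}

Let $F=G^{k+1}$, where $G$ has no isolated vertices and $2\le\chi(G)\le k-1$. Then
$\chi(F)=k+1$. Color $G$ properly with $2,\dots,k$. In each clique, give two new
vertices color $1$ and the other $k-3$ new vertices distinct unused colors. This is
a matching partition of size $e(G)$, so Section \ref{sec3} applies.

The expansion of one clique of $F$ is called a \emph{block} of $F^{(r)}$. It
contains two vertices of $G$. Its other vertices are \emph{private}, since they
belong to no other block.

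We start with the lower bound. Take a partition of $n$ vertices into sets
$A,B,V_1,\dots,V_k$ with $|A|=a$ and $|B|=b$, and let $V'=V_1\cup\dots\cup V_k$. The
edges of $H_0$ are:
\begin{itemize}
\item the transversal $r$-subsets of $V'$;
\item the sets $\{u\}\cup S$ with $u\in A$ and $S\subseteq V'$;
\item the sets $\{w\}\cup S$ with $w\in B$ and $S\subseteq V'\setminus V_1$.
\end{itemize}
Give color $i$ to the vertices of $V_i$ and color $1$ to those of $B$.

\begin{claim}\label{cl-low}
If $(a,b)$ is admissible, then $H_0$ is $F^{(r)}$-free.
\end{claim}

\begin{proof}
Suppose that there is a copy, and let $I$ be the set of vertices of $G$ lying in
$A$. No edge of $H_0$ has two vertices in $A$, so $I$ is independent in $G$.

We show that each block disjoint from $I$ has a private vertex in $A\cup B$. This is
clear if its clique meets $A$. Otherwise, two vertices of its clique have the same
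color. No edge of $H_0$ contains a vertex of $B$ and another vertex of color $1$, so
both vertices lie in one set $V_i$. The edge of the block through this pair is not
transversal. It therefore contains a vertex of $A\cup B$, and that vertex is private.

It follows that $e(G)\le d_G(I)+(a-|I|)+b\le\kappa_a(G)+b$, a contradiction.
\end{proof}

With $V_1,\dots,V_k$ balanced, \eqref{eq-t} gives
$e(H_0)=t_r(n,k)+(a\alpha+b\beta)N+O(n^{r-2})$. Hence
\begin{equation}\label{eq-low}
\ex_r(n,F^{(r)})\ge t_r(n,k)+\mu(G)N-O(n^{r-2}).
\end{equation}

For the upper bound, let $H$ be extremal as in Section \ref{sec3}. All our
embeddings follow one scheme. We choose an independent set $I$ of $G$ and a proper
coloring $c:V(G)\to[k]$. In each clique of $F$, one vertex is declared \emph{extra},
and the other $k$ vertices receive the distinct \emph{positions} $1,\dots,k$. A
vertex $v\in V(G)\setminus I$ always has position $c(v)$. The extra vertex is the
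vertex of $I$ if the clique has one, and is a new vertex otherwise.

\begin{claim}\label{cl-adm}
If, for a good sample, $R$ contains $a$ apexes and $b$ suppliers, then $(a,b)$ is
admissible.
\end{claim}

\begin{proof}
Suppose that $\kappa_a(G)+b\ge e(G)$, and let $I$ attain $\kappa_a(G)$. Place $I$ on
apexes, and place every vertex of position $j$ in $X_{j,1}$. There are
$e(G)-d_G(I)\le a-|I|+b$ cliques disjoint from $I$. Allot to them distinct vertices
from the unused apexes and the suppliers.

If a clique receives an apex, place its extra vertex on that apex. If it receives a
vertex $w$ supplying $i$, place its extra vertex in $X_{i,2}$. By (G2), the extra
vertex and the vertex of position $i$ extend to an edge of $H$ consisting of $w$ and
otherwise unused vertices. Assign this edge to the pair. All unassigned edges of $F$
are fat, so $F^{(r)}\subseteq H$, a contradiction.
\end{proof}

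By \eqref{eq-gain} and Claim \ref{cl-adm}, every good sample satisfies
$g\le a\alpha+b\beta\le\mu(G)$, and equality forces all vertices of $R$ to be
saturated. In view of \eqref{eq-low}, Lemma \ref{lem-sat} applies with $\mu=\mu(G)$.
From now on, $A,B,V_1,\dots,V_k$ and $h$ are given by that lemma. We write $a=|A|$,
$b=|B|$, $n_i=|V_i|$, $V'=V_1\cup\dots\cup V_k$, and $n'=|V'|$.

The pair $(a,b)$ is admissible and attains $\mu(G)$. Since $\alpha>\beta>0$, it
follows that
\begin{equation}\label{eq-opt}
\kappa_a(G)+b=e(G)-1,\quad\text{and $(a+1,b-1)$ is not admissible if $b\ge1$.}
\end{equation}
For $w\in B$, let $L_w$ be the family of sets in the link of $w$ that lie in $V'$
and meet $V_{h(w)}$.

\begin{claim}\label{cl-emb}
{\rm (i)} Every edge of $H$ inside $V'$ is transversal with respect to
$V_1,\dots,V_k$.

{\rm (ii)} Let $w\in B$. Suppose that $I\cup\{v\}$ is independent in $G$, where
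$v\notin I$ and $|I|\le a$. If $1\le d\le d_G(v)$ and
$$d_G(I)+(a-|I|)+d+(b-1)\ge e(G),$$
then $L_w$ does not contain $d$ pairwise disjoint sets.
\end{claim}

\begin{proof}
Suppose that one of the statements fails. We use the scheme above, with $I$ placed
in $A$ and with the following prescribed vertices.

For (i), let $e\subseteq V'$ be an edge containing two vertices $y,y'\in V_i$. Let
$I$ attain $\kappa_a(G)$, and choose $c$ so that color $i$ is not used. In one clique
disjoint from $I$, place the vertex of position $i$ on $y$ and the extra vertex on
$y'$. Both are new vertices of that clique. Assign $e$ to this pair. By
\eqref{eq-opt}, exactly $a-|I|+b$ further cliques are disjoint from $I$.

For (ii), let $S_1,\dots,S_d\in L_w$ be disjoint, and pick
$y_l\in S_l\cap V_{h(w)}$. Choose $c$ with $c(v)=h(w)$, and place $v$ on $w$. In $d$
cliques containing $v$, place the extra vertices on $y_1,\dots,y_d$, and assign
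$\{w\}\cup S_l$ to the pair $wy_l$. At most $a-|I|+b-1$ further cliques are disjoint
from $I$.

In both cases, place every other vertex of position $j$ at random in $P_j$. Allot
distinct unused vertices of $A\cup B$ to the further cliques. For a clique that
receives $u$, choose an index $j$ with $j\ne h(u)$ if $u\in B$, and with $j\ne h(w)$
in case (ii). This is possible because $k\ge3$. The vertex of position $j$ in this
clique is then random. Choose the extra vertex and $r-3$ more vertices at random in
$P_j$. By Lemma \ref{lem-sat}(ii), these $r-1$ random vertices form an edge with $u$
whp. Assign it to the pair formed by the extra vertex and the vertex of position $j$.

Each unassigned edge of $F$ is of one of three kinds. It is routine, or it joins a
vertex of $A$ to a random vertex, or it joins $w$ to a random vertex outside
$P_{h(w)}$. By \eqref{eq-routine} and Lemma \ref{lem-sat}(ii), all these pairs are
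fat with probability at least $\frac12-o(1)$. Hence $F^{(r)}\subseteq H$ by Lemma
\ref{lem-fat}(ii), a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-blow}}]
Suppose that $w\in B$. By \eqref{eq-opt}, there is an independent set $I'$ with
$|I'|\le a+1$ and
$$d_G(I')+(a+1-|I'|)+(b-1)\ge e(G).$$
Since $G$ has no isolated vertices, we may take $I'\neq\varnothing$. Apply Claim
\ref{cl-emb}(ii) with $v\in I'$, $I=I'\setminus\{v\}$, and $d=d_G(v)$. It shows that
$O(1)$ vertices meet all members of $L_w$, so $|L_w|=O(n^{r-2})$.

Only $O(n^{r-2})$ edges have two vertices in $A\cup B$. Together with Claim
\ref{cl-emb}(i), this gives
$$e(H)\le\sigma_r(n_1,\dots,n_k)+aN+\sum_{w\in B}\binom{n'-n_{h(w)}}{r-1}+O(n^{r-2}).$$
Write $n_i=n'/k+\delta_i$ and $D=\max_i|\delta_i|=o(n)$. As $\sum_i\delta_i=0$,
expanding the polynomial $\sigma_r$ yields
$$\sigma_r(n_1,\dots,n_k)=\binom kr\Big(\frac{n'}k\Big)^r
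-\frac12\binom{k-2}{r-2}\Big(\frac{n'}k\Big)^{r-2}\sum_{i}\delta_i^2+O(D^3n^{r-3}).$$
Also, $\binom{n'-n_i}{r-1}=(\tau+\beta)N+O((D+1)n^{r-2})$ for every $i$. Using
\eqref{eq-t}, we find positive constants $C_1,C_2$ such that
$$e(H)\le t_r(n,k)+(a\alpha+b\beta)N+\big(C_1(D+1)-C_2D^2\big)n^{r-2}.$$
The last coefficient is bounded above, and $a\alpha+b\beta=\mu(G)$. Combined with
\eqref{eq-low}, this proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm-forest} and \ref{thm-crit}}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-forest}}]
We have $e(G)=d_1+\dots+d_\ell$. Let $a\le\ell-1$. The degree condition and the
bounds $d_i\ge1$ show that every set $I\subseteq V(G)$ with $|I|\le a$, independent
or not, satisfies
\begin{equation}\label{eq-cover}
d_G(I)+a-|I|\le d_1+\dots+d_a .
\end{equation}
Thus $\kappa_a(G)=d_1+\dots+d_a$. No pair with $a\ge\ell$ is admissible. Put
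$b_a=d_{a+1}+\dots+d_\ell-1$.

\smallskip
\emph{Lower bound.} Take $H_0$ with $a\le\ell-1$, $b=b_a$, $|V_1|=m\geq1$, and
$V_2,\dots,V_k$ as equal as possible. Fix $z\in V_1$. Form $H_1$ by adding to $H_0$
all $r$-sets with at least two vertices in $A\cup B$, and all $r$-sets containing
$z$ and a vertex of $B$. For $a=0$ and $b=1$, this is Gerbner's construction
\cite{Gerbner}.

The only $r$-sets meeting $A\cup B$ that are missing from $H_1$ are the sets
$\{w\}\cup S$, where $w\in B$ and $S\subseteq V'\setminus\{z\}$ meets $V_1$. There
are $b\big[\binom{n'-1}{r-1}-\binom{n'-m}{r-1}\big]$ of them. Hence
$e(H_1)=\psi(n;a,b)$ for the best choice of $m$.

Suppose that $H_1$ contains $F^{(r)}$, and let $B_0$ be the set of vertices of $G$
lying in $B$. By \eqref{eq-cover}, at most $d_1+\dots+d_a$ blocks meet $A$. At most
$b-|B_0|$ blocks have a private vertex in $B$. Call the other blocks
\emph{residual}.

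The clique of a residual block has two vertices of the same color. The edge $e$ of
the block through this pair is not a transversal subset of $V'$, so it meets $B$,
necessarily in a vertex $w\in B_0$. The pair is therefore $wy$ with $y\in B\cup V_1$.
If $y\in B$, then $y\in B_0$, and the block belongs to an edge of $G[B_0]$. If
$y\in V_1$, then $w$ is the only vertex of $e$ in $A\cup B$, and so $z\in e$.

If $z$ is a vertex of $G$, then all residual blocks belong to edges of the forest
$G[B_0\cup\{z\}]$, so there are at most $|B_0|$ of them. Otherwise $z$ lies in at
most one block. Then there is no residual block if $B_0=\varnothing$, and there are
at most $e(G[B_0])+1\le|B_0|$ if $B_0\ne\varnothing$. In all cases,
$e(G)\le d_1+\dots+d_a+b=e(G)-1$, a contradiction.

\smallskip
\emph{Upper bound.} Let $H$ be extremal, with the partition found in Section
\ref{sec4}. By \eqref{eq-opt}, $a\le\ell-1$ and $b=b_a$.

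Suppose that $b\ge1$. If $d_{a+1}=1$, then $b=\ell-a-1$, so $a+1\le\ell-1$ and
$(a+1,b-1)$ is admissible. This contradicts \eqref{eq-opt}, and thus $d_{a+1}\ge2$.
Now apply Claim \ref{cl-emb}(ii) with $I=\{v_1,\dots,v_a\}$, $v=v_{a+1}$, and $d=2$.
It shows that every $L_w$ is intersecting. By Lemma \ref{lem-ekr},
$|L_w|\le\binom{n'-1}{r-2}$.

Let $m=\min_in_i$. For each $w\in B$, the number of $(r-1)$-subsets of $V'$ missing
from the link of $w$ is at least
$$\binom{n'}{r-1}-\binom{n'-n_{h(w)}}{r-1}-\binom{n'-1}{r-2}
\ge\binom{n'-1}{r-1}-\binom{n'-m}{r-1}.$$
By Claim \ref{cl-emb}(i), whether or not $b\ge1$,
$$e(H)\le\sigma_r(n_1,\dots,n_k)+\binom nr-\binom{n'}r
-b\Big[\binom{n'-1}{r-1}-\binom{n'-m}{r-1}\Big].$$
Since $\sigma_r(n_1,\dots,n_k)\le m\,t_{r-1}(n'-m,k-1)+t_r(n'-m,k-1)$, we obtain
$e(H)\le\psi(n;a,b_a)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-crit}}]
Suppose that $J_r(n,k,q)$ contains $F^{(r)}$. For each of the $q-1$ added vertices
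used by the copy, delete a vertex of $F$: the vertex itself if it belongs to $F$,
and otherwise an end of the edge that it enlarges. The parts of $T_r(n-q+1,k)$ then
color the rest of $F$ properly, a contradiction. So an extremal $r$-graph $H$
satisfies
$$e(H)\ge e(J_r(n,k,q))=t_r(n,k)+(q-1)\alpha N+O(n^{r-2}).$$

Take a good sample, with $a$ and $b_i$ as in Claim \ref{cl-count}. That claim,
together with \eqref{eq-ab} and \eqref{eq-gain}, gives
$$g\le a\alpha+\frac{\beta}{k-1}\sum_{i\in[k]}b_i
\le a\alpha+(q-1-a)\frac{k\beta}{k-1}\le(q-1)\alpha .$$
If $g=(q-1)\alpha$, then $a=q-1$, there is no supplier, and all vertices of $R$ are
saturated. Lemma \ref{lem-sat} now provides a partition with $|A|=q-1$ and
$B=\varnothing$.

Suppose that an edge $e$ of $H-A$ has two vertices in one part, say $V_1$. Place one
edge of $F[U_1]$ on this pair and assign $e$ to it. Place one end of each of the
other $q-1$ edges of $F[U_1]$ in $A$. Place all remaining vertices of each $U_j$ at
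random in $P_j$. Every unassigned edge of $F$ is routine or joins $A$ to a random
vertex. By \eqref{eq-routine}, Lemma \ref{lem-sat}(ii), and Lemma \ref{lem-fat}(ii),
we obtain a copy of $F^{(r)}$, a contradiction.

Thus $H-A$ is $k$-partite. Hence $e(H)\le e(J_r(n,k,q))$, with equality only if
$H-A\cong T_r(n-q+1,k)$ and all $r$-sets meeting $A$ are edges.
\end{proof}

\section{Concluding remarks}

Corollary \ref{cor-fan} settles Problem \ref{prob1} for $s>r$. Our arguments start
from the stability of $T_r(n,k)$ and do not apply to the degenerate range $s\le r$.

For an arbitrary graph $G$ with $\chi(G)<k$, the proof of Theorem \ref{thm-blow}
locates a bounded set $A\cup B$ that meets all non-transversal edges and determines
the links of its vertices up to $O(n^{r-2})$ sets. What remains is to decide which
pairs in and around this set can be fat. For the forests of Theorem
\ref{thm-forest}, all pairs in $A\cup B\cup\{z\}$ can be fat at the same time. In
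general this fails, since a dense subgraph of $G$ may be placed on these vertices.

\begin{prob}
Let $k\ge r\ge3$, and let $F=G^{k+1}$ with $2\le\chi(G)\le k-1$. Determine the terms
of order $n^{r-2}$ and lower in $\ex_r(n,F^{(r)})$, in particular when $G$ is a
cycle or a complete graph.
\end{prob}

\end{document}
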